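\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\blank}{\square}
\newcommand{\FPT}{\textnormal{\textsf{FPT}}}
\newcommand{\cover}{\textnormal{\texttt{cover}}}
\newcommand{\IN}{\textnormal{\textsc{In}}}
\newcommand{\ANY}{\textnormal{\textsc{Any}}}
\newcommand{\DIAM}{\textnormal{\textsc{Diam}}}
\newcommand{\CC}[1]{\textnormal{\textsc{#1-Clustering-Completion}}}
\newcommand{\Extend}{\textnormal{\textsc{Extend}}}
\newcommand{\pbDef}[2]{\begin{center}\fbox{\parbox{0.94\textwidth}{#1\\[3pt]Question: #2}}\end{center}}

\title{One Search Tree for Clustering Incomplete Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

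\begin{abstract}
We revisit the problem of filling in the missing entries of a Boolean matrix so that its rows split into $k$ clusters of radius or diameter at most $r$. Eiben, Ganian, Kanj, Ordyniak and Szeider proved that three versions of this problem are fixed-parameter tractable in $k$, $r$ and the least number of rows and columns that cover the missing entries. We give a short, elementary proof of their theorem. One search tree solves all three versions: it inserts rows greedily and branches on the first row that does not fit. The proof needs only that few rows have many missing entries, and so it gives the theorem for a smaller parameter.
\end{abstract}

\section{Introduction}

We are given a Boolean matrix $M$ in which some entries are unknown, together with integers $k$ and $r$. The task is to choose the unknown entries and to divide the rows into at most $k$ clusters, each of them small in Hamming distance. In \CC{Any}, every cluster must lie within distance $r$ of a center vector. In \CC{In}, the centers must moreover be rows of the completed matrix. In \CC{Diam} there are no centers, and any two rows of a cluster must be within distance $r$ of each other. We call these problems \ANY, \IN\ and \DIAM\ for short.

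The main theorem of \citet{EGKOS21} states that all three are fixed-parameter tractable (\FPT) parameterized by $k+r+\cover(M)$. Here $\cover(M)$ is the least number of rows and columns that together contain all missing entries. Their proof shrinks the matrix. It deletes rows that lie in large sunflowers, bounds the diameters of the components of an auxiliary graph, and then deletes columns. For \IN, some deleted rows must be restored as potential centers, while \DIAM\ needs a further sunflower argument. In the arXiv version, this takes the Sunflower Lemma, eleven more lemmas, and a concluding argument for each problem.

\medskip\noindent\textbf{Contributions.}
We prove the theorem with one algorithm and two short lemmas. The algorithm clusters a few rows by brute force and tries to insert the others greedily. If some row does not fit, it guesses the cluster and the completion of that row, adds the row to the few, and starts over. Each vector guessed for a cluster lies outside a ball of radius $r$ that contains all earlier guesses for that cluster. A direct induction bounds the length of such a sequence in terms of $r$, and this bounds the depth of the search. The only outside result used is that a maximum bipartite matching can be found in polynomial time.

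The proof is deterministic and constructive, and it extends to finite domains, as the original does. It also gives more: $\cover(M)$ can be replaced by the least number $\lambda(M)$ such that at most $\lambda(M)$ rows have more than $\lambda(M)$ missing entries. We are not aware of an earlier proof of this strengthening. The hardness results that accompany the original theorem are independent of its proof, and we do not revisit them.

\medskip\noindent\textbf{Related Work.}
The parameter $\lambda$ is due to \citet{EGKOS22}, who used it for finding one large cluster. For $k=1$, \citet{KFN20} solve \ANY\ and \IN\ by search trees when $r$ and the number of missing entries in every row are bounded. \citet{SSF25} study \ANY\ in the opposite regime, where the known entries are sparse.

Our ingredients have precedents. Solving a small subinstance and repeatedly adding a violated constraint is the \emph{progressive exploration} of \citet{FPST19}, who bound the number of rounds by the length of a \emph{semi-ladder}. Guessing the cluster of the violating point is familiar from approximation schemes for center-based clustering \citep{BHI02,Abbasi23}. Lemma~\ref{lem:ladder} bounds the semi-ladders formed by Hamming balls. Such a bound, indeed a better one, also follows from a set-pair theorem of \citet{Furedi84} by the encoding in \citet{AJS24}, or from the support-rank bound of \citet{GHIS25}. We give an elementary proof instead. It moves a center one coordinate at a time, as in the \textsc{Closest String} algorithm of \citet{GNR03}. The count of dirty columns in Lemma~\ref{lem:small} also goes back to that paper, and is used for incomplete data by \citet{KFN20} and \citet{EGKOS21}. What we add is the observation that this scheme solves all three problems exactly. Guessing completions removes the missing entries from the depth analysis, and a failed greedy insertion supplies the required ball even when the clusters have no centers.

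\medskip\noindent\textbf{Paper Organization.}
Section~\ref{sec:prelims} puts the three problems into a common form. Section~\ref{sec:toolkit} proves the two lemmas, and Section~\ref{sec:main} proves the theorem. Section~\ref{sec:domain} treats larger domains, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelims}

The symbol $\blank$ marks a missing entry. A \emph{completion} of a vector in $\{0,1,\blank\}^d$ replaces each $\blank$ by $0$ or $1$. A completion of a list of vectors completes each member separately. Members of a list are told apart by position, so they may be equal as vectors, before or after completion. For $\vec a,\vec b\in\{0,1\}^d$, let $\Delta(\vec a,\vec b)$ be the set of coordinates where they differ, and let $\delta(\vec a,\vec b)=|\Delta(\vec a,\vec b)|$. We write $B(\vec c,t)=\{\vec a\in\{0,1\}^d \mid \delta(\vec a,\vec c)\le t\}$ and $[k]=\{1,\dots,k\}$. A list of complete vectors has \emph{diameter at most $r$} if any two of its members are within distance $r$.

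Each of the following problems takes as input a list $M$ of $n$ vectors in $\{0,1,\blank\}^d$, called \emph{rows}, and integers $k,r\ge0$. We assume $1\le k\le n$, since the other cases are trivial.

\pbDef{\CC{In}}{Does $M$ have a completion $M^*$ that is covered by at most $k$ balls of radius $r$ with centers in $M^*$?}
\pbDef{\CC{Any}}{Does $M$ have a completion that is covered by at most $k$ balls of radius $r$ with centers in $\{0,1\}^d$?}
\pbDef{\CC{Diam}}{Does $M$ have a completion that splits into at most $k$ parts of diameter at most $r$?}

A \emph{layout} is a tuple $(P_1,\dots,P_k)$ of possibly empty lists of vectors in $\{0,1,\blank\}^d$. To treat \IN\ and \ANY\ together, we draw centers from a list $W$. For \IN\ we let $W=M$, and for \ANY\ we let $W$ consist of $k$ copies of $(\blank,\dots,\blank)$. A \emph{realization} of a layout consists of a completion $P_i^*$ of each $P_i$, subject to the following.
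\begin{itemize}
\item For \DIAM, each $P_i^*$ has diameter at most $r$.
\item For \IN\ and \ANY, the realization also specifies $k$ different members $\vec w_1,\dots,\vec w_k$ of $W$ and a completion $\vec s_i$ of each $\vec w_i$, such that $P_i^*\subseteq B(\vec s_i,r)$ for all $i$.
\end{itemize}
A \emph{solution} is a partition of $M$ into $k$ lists together with a realization of it.

\begin{observation}\label{obs:solution}
An instance is a \textsc{Yes}-instance if and only if it has a solution.
\end{observation}
\begin{proof}
For \DIAM\ and \ANY\ this restates the definition. Given a \textsc{Yes}-instance of \IN, add completed rows to the centers until exactly $k$ rows are centers, and assign each row to a nearest center. Conversely, given a solution, change the completion of each row $\vec w_i$ to $\vec s_i$. This is possible because the $\vec w_i$ are different rows. These rows are now centers, and every other row is still within distance $r$ of a center.
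\end{proof}

\noindent\textbf{Parameterized Complexity.}
A problem is \FPT\ parameterized by $\kappa$ if instances of size $N$ can be solved in time $f(\kappa)N^{c}$, where $f$ is computable and $c$ is constant. A \emph{kernel} is a polynomial-time reduction to an equivalent instance whose size is bounded by a computable function of $\kappa$. As is well known, such an algorithm yields a kernel. Run it for $N^{c+1}$ steps: either it decides the instance, or $N<f(\kappa)$ already holds.

\medskip\noindent\textbf{Structure of Missing Entries.}
Let $\lambda=\lambda(M)$ be the least integer such that at most $\lambda$ rows have more than $\lambda$ missing entries. It is computed by counting the missing entries of each row. We call the rows with more than $\lambda$ missing entries \emph{heavy} and the others \emph{light}. Thus there are at most $\lambda$ heavy rows, and a light row has at most $2^\lambda$ completions.

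If $c$ rows and columns cover all missing entries, then every row with more than $c$ missing entries is among them. Hence
\begin{equation}\label{eq:cover}
\lambda(M)\le\cover(M).
\end{equation}
The gap is unbounded: an $n\times n$ matrix that misses exactly its diagonal has $\lambda=1$ and $\cover=n$.

\section{The Toolkit}\label{sec:toolkit}

The first lemma will bound the depth of the search tree, and the second the work at each node.

\medskip\noindent\textbf{Escaping from Hamming Balls.}
From now on let $L=L(r)=(2r+2)^r+1$.

\begin{lemma}\label{lem:ladder}
Let $\vec a_1,\dots,\vec a_m,\vec b_1,\dots,\vec b_m\in\{0,1\}^d$. Suppose that for every $j\in[m]$, the ball $B(\vec b_j,r)$ contains $\vec a_1,\dots,\vec a_{j-1}$ but not $\vec a_j$. Then $m\le L$.
\end{lemma}
\begin{proof}
We show by induction on $t=0,\dots,r$ that every ball $B(\vec c,t)$ contains at most $(2r+2)^t$ terms of the sequence $\vec a_1,\dots,\vec a_m$. Applied to $B(\vec b_m,r)$, this proves the lemma. The case $t=0$ holds because the terms are pairwise different.

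Let $t\ge1$. We may assume that $B(\vec c,t)$ contains at least two terms. Let $\vec a_j$ be the last of them, let $D=\Delta(\vec c,\vec b_j)$, and consider any earlier term $\vec a_i\in B(\vec c,t)$. Then $|D|\le\delta(\vec c,\vec a_i)+\delta(\vec a_i,\vec b_j)\le 2r$. If $\vec a_i$ differs from $\vec c$ in a coordinate of $D$, then flipping that coordinate of $\vec c$ gives a vector within distance $t-1$ of $\vec a_i$. Otherwise $\Delta(\vec a_i,\vec c)$ and $D$ are disjoint, so
\[
\delta(\vec a_i,\vec c)+|D|=\delta(\vec a_i,\vec b_j)\le r<\delta(\vec a_j,\vec b_j)\le t+|D|,
\]
and $\vec c$ itself is within distance $t-1$ of $\vec a_i$. Thus $|D|+1\le 2r+1$ balls of radius $t-1$ cover all terms in $B(\vec c,t)$ other than $\vec a_j$. By induction, $B(\vec c,t)$ contains at most $1+(2r+1)(2r+2)^{t-1}\le(2r+2)^t$ terms.
\end{proof}

\noindent\textbf{Realizing Small Layouts.}
A short list that forms a cluster has few columns in which its members disagree. We can therefore complete it by brute force.

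\begin{lemma}\label{lem:small}
Given a layout with at most $p$ vectors in each list, we can find a realization, or decide that none exists, in time $2^{2rp(p+1)}(n+d+p)^{O(1)}$.
\end{lemma}
\begin{proof}
Consider any list $P$ of at most $p+1$ vectors. Call a column of $P$ \emph{dirty} if it contains both a $0$ and a $1$. Fill every other column with its known value, or with $0$ if it has none. These columns now contribute nothing to any distance, so this choice is never worse than another. In every completion, each dirty column is a coordinate where the first vector differs from one of the at most $p$ others. So if there are more than $2rp$ dirty columns, then no completion has diameter at most $2r$. Otherwise at most $2rp(p+1)$ entries are still missing, and we can try all values for them.

For \DIAM, we use this search on each $P_i$ to look for a completion of diameter at most $r$. For \IN\ and \ANY, we use it on $P_i$ with a copy of $\vec w$ appended, for each $i\in[k]$ and each member $\vec w$ of $W$. We join $i$ to $\vec w$ by an edge if some completion has all its vectors within distance $r$ of the appended one. Such a completion has diameter at most $2r$, so the search decides this. A realization exists exactly when the resulting bipartite graph has a matching that covers $[k]$, and the completions found for the matching edges form one.
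\end{proof}

\section{Clustering with Incomplete Data}\label{sec:main}

\noindent\textbf{Description of the algorithm.}
The algorithm maintains a layout that consists of all heavy rows, still incomplete, and of completions of some light rows. We call the rows represented in the layout \emph{placed}. For each of the at most $k^\lambda$ ways to distribute the heavy rows among $k$ lists, we call the following procedure. If no call outputs a solution, we answer \textsc{No}.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
$\Extend(P_1,\dots,P_k)$
\begin{enumerate}
\item Find a realization by Lemma~\ref{lem:small}. If there is none, return.
\item Go through the unplaced rows one at a time. For each of them, look for a completion $\vec a$ and an index $i\in[k]$ such that $\vec a$ \emph{fits} $P_i^*$, meaning that
\begin{itemize}
\item for \IN\ and \ANY: $\delta(\vec a,\vec s_i)\le r$;
\item for \DIAM: $\delta(\vec a,\vec b)\le r$ for every $\vec b$ currently in $P_i^*$.
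\end{itemize}
Choose any such pair and add $\vec a$ to $P_i^*$. If all rows are inserted, output the resulting solution and halt the whole algorithm.
\item Otherwise, let $\vec x$ be the first row that could not be inserted. For each $i\in[k]$ and each completion $\vec a$ of $\vec x$, call \Extend\ on $(P_1,\dots,P_k)$ with $\vec a$ appended to $P_i$.
\end{enumerate}
\end{minipage}}
\end{center}

Neither the realization from Step~1 nor the insertions from Step~2 are passed to the recursive calls. In particular, the centers and the completions of the heavy rows are chosen afresh in every call.

\begin{theorem}\label{thm:main}
\CC{In/Any/Diam} can be solved in time
\[
2^{O(L^3(k+\lambda)^2)}\,(n+d)^{O(1)},
\]
and a solution is found if one exists. In particular, all three problems are \FPT\ parameterized by $k+r+\lambda(M)$, and hence also by $k+r+\cover(M)$.
\end{theorem}
\begin{proof}
We first bound the depth of the recursion. Fix a chain of nested calls and an index $i$, and let $\vec a_1,\dots,\vec a_m$ be the vectors appended to $P_i$ along the chain, in order. Consider the call that appended $\vec a_j$, at the moment when its Step~2 failed. The vectors $\vec a_1,\dots,\vec a_{j-1}$ belong to $P_i$ and have no missing entries, so they belong to $P_i^*$. The vector $\vec a_j$ does not fit $P_i^*$, because no completion of $\vec x$ fits anywhere. For \IN\ and \ANY, let $\vec b_j=\vec s_i$. For \DIAM, let $\vec b_j$ be a member of $P_i^*$ with $\delta(\vec a_j,\vec b_j)>r$, and note that $P_i^*$ still has diameter at most $r$. In all cases $B(\vec b_j,r)$ contains $P_i^*$ but not $\vec a_j$. Lemma~\ref{lem:ladder} gives $m\le L$. Hence the depth is at most $kL$, and no list $P_i$ ever has more than $\lambda+L$ members.

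Next we show correctness. Inserting a vector that fits preserves the conditions on a realization, so every output is a solution. Conversely, suppose that a solution $\mathcal S$ exists. Call a layout \emph{good} if every placed row is in the same list as in $\mathcal S$, and every placed light row is completed as in $\mathcal S$. One of the initial layouts is good. A good layout has a realization, obtained from $\mathcal S$ by dropping the unplaced rows from the lists and keeping any centers. So a call on a good layout passes Step~1. It then either outputs a solution or reaches Step~3, where the branch that treats $\vec x$ as $\mathcal S$ does is good again. Since the recursion is finite, some solution is output. By Observation~\ref{obs:solution}, the answer is correct.

Finally, every unplaced row is light, so a call makes at most $k2^\lambda$ recursive calls. There are therefore at most $k^\lambda(kL+1)(k2^\lambda)^{kL}$ calls in total. Each applies Lemma~\ref{lem:small} with $p\le\min\{n,\lambda+L\}$ and spends $2^\lambda(n+d)^{O(1)}$ further time. The stated bound follows from $r\le L$ and $\lambda+L\le L(k+\lambda)$. The claim about $\cover(M)$ follows from~\eqref{eq:cover}.
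\end{proof}

By the remark in Section~\ref{sec:prelims}, the three problems have kernels for either parameter. Taking $\lambda=0$ shows that their versions for complete data are \FPT\ parameterized by $k+r$.

\section{Going Beyond Boolean Domain}\label{sec:domain}

Now let entries and centers take values in $\{0,\dots,q-1\}$. Let $\delta$ be either the Hamming distance or the Manhattan distance $\sum_t|\vec a[t]-\vec b[t]|$.

\begin{corollary}
For both distances, \CC{In/Any/Diam} are \FPT\ parameterized by $k+r+\lambda(M)+q$.
\end{corollary}
\begin{proof}
We transfer Lemma~\ref{lem:ladder} by the two encodings used by \citet{EGKOS21}. Replacing each value $v$ by the $(v+1)$-st unit vector of length $q$ doubles Hamming distances. Replacing it by $0^{q-v}1^v$ turns Manhattan distances into Hamming distances. So the lemma holds with the bounds $L(2r)$ and $L(r)$, respectively.

The algorithm runs on the unencoded rows. In Lemma~\ref{lem:small}, a column is now dirty if it contains two different known values. For both distances, vectors within distance $2r$ differ in at most $2r$ coordinates, so at most $q^{2rp(p+1)}$ completions have to be tried. A light row has at most $q^\lambda$ completions. The remaining arguments are unchanged.
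\end{proof}

\section{Conclusion}\label{sec:concl}

The three clustering problems are tractable for a common reason: a sequence of vectors cannot keep escaping from Hamming balls of radius $r$ that contain its earlier terms. Because the algorithm never deletes a row, it does not have to show that deleted rows can be put back, or keep substitutes for them as centers.

The original reduction rules remain of interest for preprocessing. The kernels that our proof yields have a size bound doubly exponential in $r$, whereas the sunflower kernels for \ANY\ and \DIAM\ have size exponential in a polynomial of the parameters. It would be interesting to know the best possible dependence on $r$ in the running time of each problem.

\end{document}
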